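# Space–time martingales of a Lévy process with polynomially growing moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solé and Utzet found all polynomials $Q$ for which $Q(X_t,t)$ is a martingale, when $X$ is a real Lévy process with all moments. We remove both the assumption that $Q$ is a polynomial and the moment assumption, in every dimension. Under a mild regularity condition, a martingale $f_t(X_t)$ whose $L^p$ norm grows polynomially for some $p>1$ is an explicit time–space harmonic polynomial. For processes with a density and for lattice processes, this remains true at $p=1$ if and only if $X$ has no exponential moment in any direction. No pointwise bound on $f$ is assumed.

## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$ with $X_0=0$ and triplet $(b,A,\nu)$, and let $\mu_t$ be the law of $X_t$. We assume throughout that
$$\Sigma:=\operatorname{supp}\nu\cup\operatorname{ran}A$$
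spans $\mathbb R^d$. Equivalently, no $\mu_t$ with $t>0$ is carried by an affine hyperplane. Otherwise one subtracts a drift and passes to a subspace.

A *space–time martingale* is a martingale $M_t=f_t(X_t)$, $t\ge0$, in the filtration of $X$, where the $f_t$ are real Borel functions. It is *polynomial* if there is a polynomial $Q$ with $M_t=Q(X_t,t)$ a.s. for each $t$.

### Previous results

Solé and Utzet [13], building on Sengupta [12], treat centered real Lévy processes with all moments. Let $\kappa_j$ be the cumulants of $X_1$ and $\Gamma_n$ the complete Bell polynomials. They prove that the processes
$$\Gamma_n(X_t,-\kappa_2t,\dots,-\kappa_nt)$$
are martingales and span the polynomial ones. Di Nardo and Oliva [4] give a multivariate version. These classifications assume that $f$ is a polynomial.

The closest results I know for more general functions are the following.

* Kühn and Schilling [9] show that if $f(X_t)-Ef(X_t)$ is a martingale, then $f$ is a polynomial of degree at most two. They assume $d=1$, $|f(x)|\le C(1+|x|^n)$ and a positive density. They also need either all moments, or $C_b^1$ densities and a moment of order $n+\varepsilon$.
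* Extending Kühn [8], Berger, Schilling and Shargorodsky [1] and Grzywny and Kwaśnicki [6] prove polynomial Liouville theorems for time-independent harmonic functions. These pair a bound on the spatial growth of the function with a matching condition on the tail of $\nu$ or on the smoothness of the symbol. By a counterexample in [6], polynomial growth in space alone is not enough.
* Dipierro, Savin, Valdinoci and Villa [5] prove a parabolic Liouville theorem for the fractional Laplacian under pointwise polynomial growth.
* Lippner and Mangoubi [10] derive the polynomial Liouville theorem on $\mathbb Z^d$ from the growth of $E\,u(X_n)^2$ along simple random walk. Their argument uses sums of squares and is specific to $L^2$.

### The polynomials

For $1\le p<\infty$, let $\mathcal P_p$ be the space of polynomials $P$ such that
$$\int_{|y|>1}|\partial^\alpha P(y)|^p\,\nu(dy)<\infty\quad\text{for every multi-index }\alpha\ge0.$$
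Write $\tau_yP=P(\cdot+y)$. The generator
$$L=b\cdot\nabla+\tfrac12\nabla\cdot A\nabla+\int\big(\tau_y-I-1_{\{|y|\le1\}}\,y\cdot\nabla\big)\,\nu(dy)$$
maps $P\in\mathcal P_p$ into the span of its derivatives and lowers its degree. Hence
$$Q_P(x,t):=e^{-tL}P(x)$$
is a polynomial in $(x,t)$.

**Proposition 1.** *Let $1\le p<\infty$.*

(a) *A polynomial $P$ lies in $\mathcal P_p$ if and only if $P(X_t)\in L^p$ for some, equivalently every, $t>0$.*

(b) *If $P\in\mathcal P_p$ has degree $n$, then $Q_P(X_t,t)$ is a martingale. Its $L^p$ norm is $O(t^n)$ as $t\to\infty$, and is $O(t^{n/2})$ if $p=2$.*

(c) *Suppose a space–time martingale satisfies $M_{t_j}=P_j(X_{t_j})$ a.s. for polynomials $P_j$ and times $0<t_j\uparrow\infty$. Then $M_t=Q_P(X_t,t)$ for a unique $P\in\mathcal P_1$, and $\deg P=\deg P_j$.*

For $d=1$ we have $x^n\in\mathcal P_p$ exactly when $E|X_1|^{np}<\infty$. Then $L=\sum_{j\le n}\kappa_j\partial^j/j!$ on polynomials of degree at most $n$, so
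$$Q_{x^n}(x,t)=\Gamma_n(x-\kappa_1t,-\kappa_2t,\dots,-\kappa_nt).$$
Thus Proposition 1 contains the theorem of Solé and Utzet. It is elementary, and essentially folklore for $d=1$. The new results are Theorems 2–5.

### New results

Call the pair $(X,f)$ **regular** if at least one of the following holds.

* **(R1)** Some $\mu_t$ has a nonzero absolutely continuous part.
* **(R2)** For some $c\in\mathbb R^d$, the process $X_t-ct$ takes values in a discrete subgroup.
* **(R3)** Every $f_t$ is continuous, and some $\operatorname{supp}\mu_t$ has an interior point.

None of these restricts the tails of $\nu$. Section 6 shows that regularity cannot be omitted.

**Theorem 2 (classification in $L^p$).** *Let $(X,f)$ be regular and $1<p<\infty$. The following are equivalent.*

1. *$M_t=f_t(X_t)$ is a martingale, and $\|M_t\|_p=O(t^a)$ for some $a\ge0$.*
2. *$M_t=Q_P(X_t,t)$ a.s. for each $t$, for some $P\in\mathcal P_p$.*

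*In that case $P$ is unique and $\deg P\le2a$.*

For example, take $d=1$ and assume (R1) or (R2). The space–time martingales with $EM_t^2=O(t^n)$ are then exactly the linear combinations of the $Q_{x^j}(X_t,t)$ with $j\le n$ and $E|X_1|^{2j}<\infty$.

At the endpoint $p=1$, the growth condition reads
$$E|M_t|=O(t^a)\quad\text{for some }a\ge0.\tag{G}$$

**Theorem 3 (dichotomy in $L^1$).** *Suppose that some $\mu_t$ is absolutely continuous, or that (R2) holds. The following are equivalent.*

1. *Every space–time martingale satisfying (G) is polynomial.*
2. *$Ee^{u\cdot X_1}=\infty$ for every $u\ne0$.*

*In that case (G) implies $M_t=Q_P(X_t,t)$ with $P\in\mathcal P_1$ and $\deg P\le 2a$.*

There is also an exact criterion for an individual martingale, whether or not exponential moments exist. It requires the weak law of large numbers to survive weighting by $|M|$. For every $s,\delta>0$ and every bounded real Borel $g$ with $\int g\,d\mu_s=0$, we ask that
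$$\lim_{N\to\infty}E\Big[|M_{Ns}|\,;\ \Big|\sum_{i=1}^Ng(X_{is}-X_{(i-1)s})\Big|>\delta N\Big]=0.\tag{LLN}$$

**Theorem 4 (exact criterion).** *Let $(X,f)$ be regular. A space–time martingale $M_t=f_t(X_t)$ is polynomial if and only if it satisfies (G) and (LLN). It then equals $Q_P(X_t,t)$ with $\deg P\le2a$. In particular, $M$ is polynomial under either of these conditions:*

(i) *(G) holds, and $E[|M_t|;|M_t|>e^{\varepsilon t}]\to0$ for every $\varepsilon>0$;*

(ii) *$|f_t(x)|\le C(1+t)^r(1+|x|)^q$ and $E|X_1|^q<\infty$, for some $q,r\ge0$.*

Case (ii) already extends the polynomial conclusion of [9] to arbitrary time dependence and every dimension, without the extra moment or the smoothness of the density.

If the martingale property holds from every starting point, regularity is replaced by a necessary and sufficient condition.

**Theorem 5.** *Fix $1<p<\infty$ and $a\ge0$. Consider families of continuous functions $f_t$ such that, for every $x$, the process $f_t(x+X_t)$ is a martingale with $L^p$ norm $O(t^a)$. The implied constant may depend on $x$. Every such family has the form $f_t(x)=Q_P(x,t)$ if and only if $\Sigma$ generates a dense subgroup of $\mathbb R^d$.*

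The proofs use an entire function whose Taylor coefficients test the Hoeffding components of $M$. Condition (G) bounds this function polynomially on the imaginary axis. Either (LLN) or a Harnack inequality for heavy tails then forces it to be a polynomial.

**Notation.** Given a step $s>0$, put
$$\mu=\mu_s,\qquad \xi_i=X_{is}-X_{(i-1)s},\qquad W_N=M_{Ns},\qquad [N]=\{1,\dots,N\}.$$
The $L^p$ norms of a martingale are nondecreasing, so growth bounds need only be checked along $t=Ns$. Under (R2) we replace $X_t$ by $X_t-ct$ and $f_t$ by $f_t(\cdot+ct)$, and so assume $c=0$.

## 2. Polynomial martingales

**Lemma 6.** *A polynomial that vanishes $\mu_t$-a.e. for some $t>0$ is zero.*

*Proof.* Let its degree be at most $n$, with $n\ge1$. Choose affinely independent points $z_0,\dots,z_d\in\operatorname{supp}\mu_{t/n}$. The polynomial vanishes at every point $\sum k_iz_i$ with $k_i\in\mathbb N_0$ and $\sum k_i=n$. In suitable affine coordinates these points form the set $\{k\in\mathbb N_0^d:\sum k_i\le n\}$. Newton's interpolation formula shows that the polynomial is zero. ∎

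*Proof of Proposition 1.* For a polynomial $P$, let $V$ be the span of all $\partial^\alpha P$, with any norm. Translations act on $V$, and Taylor's formula gives
$$C^{-1}|P(y)|\le\|\tau_y\|_{V\to V}\le C\sum_\alpha|\partial^\alpha P(y)|.$$
Write $X=X'+X''$, where $X''$ is the sum of the jumps of size greater than $R$. The two parts are independent, and $X'$ has all exponential moments.

(a) Let $P\in\mathcal P_p$ and take $R=1$. By submultiplicativity of the operator norm,
$$E\|\tau_{X''_t}\|^p\le\exp\Big(t\int_{|y|>1}\|\tau_y\|^p\,\nu(dy)\Big)<\infty.$$
Hence $E\|\tau_{X_t}\|^p<\infty$, and $P(X_t)\in L^p$ for all $t$.

Conversely, let $P(X_t)\in L^p$ for some $t>0$. Take $R$ so large that $X'$ also satisfies our spanning assumption. Restrict to the event that $X''$ has exactly one jump in $[0,t]$. Fubini's theorem gives $\tau_xP\in L^p(\nu|_{\{|y|>R\}})$ for almost every $x$ under the law of $X'_t$. If a linear functional $\ell$ on $V$ kills these translates, then the polynomial $x\mapsto\ell(\tau_xP)$ is zero by Lemma 6, so $\ell=0$. These translates therefore span $V$, and $P\in\mathcal P_p$.

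(b) Take $R=1$. On $V$ we have $E\tau_{X''_t}=\exp\big(t\int_{|y|>1}(\tau_y-I)\,\nu(dy)\big)$. Also $\tau_y=e^{y\cdot\nabla}$ on $V$. So $E\tau_{X'_t}$ is obtained by substituting the commuting nilpotent operators $\partial_j$ for $u_j$ in the Lévy–Khintchine formula for $Ee^{u\cdot X'_t}$. Multiplying gives $E\tau_{X_t}=e^{tL}$. The martingale property follows from independence of increments.

Put $D_i=\tau_{\xi_i}e^{-sL}-I$. These commuting operators on $V$ are i.i.d., centered and in $L^p$, and they lower degrees. Thus
$$Q_P(X_{Ns},Ns)=\Big(\prod_{i\le N}(I+D_i)P\Big)(0)=\sum_{J\subset[N],\ |J|\le n}Z_J,\qquad Z_J=\Big(\prod_{i\in J}D_i\,P\Big)(0).\tag{1}$$
There are $O(N^n)$ terms. They are uniformly bounded in $L^p$, and orthogonal when $p=2$. This gives both bounds.

(c) By (a), $P_j\in\mathcal P_1$. Put $\tilde P_j=e^{t_jL}P_j$, which has the same degree. By (b), $M_t=Q_{\tilde P_j}(X_t,t)$ for $t\le t_j$. Lemma 6 at time $t_1$ shows that $\tilde P_j$ does not depend on $j$, and it also gives uniqueness. ∎

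**Lemma 7.** *A space–time martingale satisfies (G) and (LLN) if it is polynomial, or satisfies (i) or (ii) of Theorem 4, or has $\|M_t\|_p=O(t^a)$ for some $p>1$.*

*Proof.* Fix $s,g,\delta$ as in (LLN), and let $B_N=\{|\sum_{i\le N}g(\xi_i)|>\delta N\}$. Fix $n$, and let $Z$ depend only on $(\xi_i)_{i\in J}$, where $|J|\le n$. For large $N$, the event $B_N$ implies $|\sum_{i\in[N]\setminus J}g(\xi_i)|>\delta N/2$. The latter event is independent of $Z$. Hoeffding's inequality therefore gives
$$E[|Z|;B_N]\le2e^{-cN}E|Z|,\qquad c=c(g,\delta)>0.\tag{2}$$

If $M$ is polynomial, use Proposition 1 and apply (2) to each term of (1).

Under (ii), $|W_N|\le C(1+Ns)^rN^q\sum_{i\le N}(1+|\xi_i|)^q$ for $N\ge1$. This gives (G), and (2) applies to each term.

Under (i),
$$E[|W_N|;B_N]\le E[|W_N|;|W_N|>e^{\varepsilon Ns}]+2e^{(\varepsilon s-c)N},$$
which tends to zero if $\varepsilon<c/s$.

Finally, the $L^p$ bound implies (i), because $E[|M_t|;|M_t|>e^{\varepsilon t}]\le e^{-(p-1)\varepsilon t}E|M_t|^p$. ∎

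## 3. An entire function attached to the martingale

This section needs no regularity. Assume (G) and fix $s>0$, so that $E|W_N|\le C(1+N)^a$. For a bounded complex Borel function $\gamma$, define
$$m_k(\gamma)=E[W_k\,\gamma(\xi_1)\cdots\gamma(\xi_k)],\qquad\Phi(\gamma)=\sum_{k\ge0}\frac{m_k(\gamma)}{k!}.$$
Since $|m_k(\gamma)|\le C(1+k)^a\|\gamma\|_\infty^k$, the series converges and $\Phi$ is continuous in the supremum norm.

The variable $W_N$ is symmetric in $\xi_1,\dots,\xi_N$. Together with the martingale property, this gives
$$E\Big[W_N\prod_{i\in J}\gamma(\xi_i)\Big]=m_{|J|}(\gamma)\qquad(J\subset[N]).\tag{3}$$
Let $\pi_\lambda(N)=e^{-\lambda}\lambda^N/N!$. For every $\lambda>0$,
$$\Phi(\gamma)=\sum_{N\ge0}\pi_\lambda(N)\,E\Big[W_N\prod_{i\le N}\Big(1+\frac{\gamma(\xi_i)}\lambda\Big)\Big].\tag{4}$$
To see this, expand the product and use (3) and $\sum_N\pi_\lambda(N)\binom Nk=\lambda^k/k!$. All sums converge absolutely. The left side of (4) does not depend on $\lambda$, so $\lambda$ may be chosen freely.

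**Lemma 8.** *If $\operatorname{Re}\gamma\le0$, then $|\Phi(\gamma)|\le C(1+\|\gamma\|_\infty)^{2a}$, with $C$ independent of $\gamma$.*

*Proof.* Let $r=\|\gamma\|_\infty$ and $\lambda=1+r^2$. Then
$$|1+\gamma/\lambda|\le(1+r^2/\lambda^2)^{1/2}\le\rho:=1+\frac1{2\lambda}.$$
By (4),
$$|\Phi(\gamma)|\le C\sum_N\pi_\lambda(N)\rho^N(1+N)^a=Ce^{1/2}\sum_N\pi_{\lambda+1/2}(N)(1+N)^a\le C'\lambda^a.\qquad∎$$

For real bounded $g$, the function
$$F_g(z)=\Phi(zg)=\sum_k m_k(g)\frac{z^k}{k!}$$
is therefore entire, and
$$|F_g(iy)|\le C_g(1+|y|)^{2a}\qquad(y\in\mathbb R).\tag{5}$$

**Lemma 9.** *Assume (G) and (LLN). For every $s>0$ and every integer $k>2a$, the function $f=f_{ks}$ satisfies*
$$\sum_{J\subset[k]}(-1)^{|J|}f\Big(\sum_{j\in J}x_j'+\sum_{j\notin J}x_j\Big)=0\quad\text{for }\mu_s^{\otimes2k}\text{-a.e. }(x,x').\tag{6}$$

*Proof.* Let $g$ be real and bounded with $\int g\,d\mu=0$, and put $Y_N=\sum_{i\le N}g(\xi_i)$. Define finite signed measures $\sigma_\lambda$ on $\mathbb R$ by
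$$\sigma_\lambda(B)=\sum_N\pi_\lambda(N)\,E[W_N;\,Y_N/\lambda\in B].$$
By (4),
$$\int e^{iyx}\,\sigma_\lambda(dx)=\Phi(\gamma_{\lambda,y}),\qquad\gamma_{\lambda,y}=\lambda(e^{iyg/\lambda}-1).$$
We have $\operatorname{Re}\gamma_{\lambda,y}\le0$ and $\|\gamma_{\lambda,y}\|_\infty\le|y|\,\|g\|_\infty$. By Lemma 8, these Fourier transforms are $O((1+|y|)^{2a})$ uniformly in $\lambda$. As $\lambda\to\infty$ they converge pointwise to $F_g(iy)$, since $\gamma_{\lambda,y}\to iyg$ uniformly. Hence $\sigma_\lambda$ converges, as a tempered distribution, to a distribution $T$ with Fourier transform $F_g(iy)$.

For $\delta>0$, splitting the sum at $N=2\lambda$ gives
$$|\sigma_\lambda|(\{|x|>\delta\})\le\sum_N\pi_\lambda(N)\,E\big[|W_N|;|Y_N|>\delta N/2\big]+C\sum_{N>2\lambda}\pi_\lambda(N)(1+N)^a.$$
The first sum tends to zero by (LLN), and the second by the Poisson tail bound. So $T$ is supported in $\{0\}$, and $F_g$ is a polynomial. By (5), its degree is at most $2a$. Thus $m_k(g)=0$ for $k>2a$.

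Polarization now gives
$$E\Big[W_k\prod_{j\le k}g_j(\xi_j)\Big]=0\quad\text{for all bounded }g_j\text{ with }\int g_j\,d\mu=0.\tag{7}$$
The sum in (6) is $\mu^{\otimes2k}$-integrable. Integrate it against $\prod_ju_j(x_j)v_j(x_j')$, where $u_j,v_j$ are bounded. The result is the expectation in (7) with $g_j=u_j\int v_j\,d\mu-v_j\int u_j\,d\mu$, so it is zero. This proves (6). ∎

## 4. Solving the difference equation

We first record that
$$\operatorname{supp}\mu_t+\Sigma\subset\operatorname{supp}\mu_t\qquad(t>0).\tag{8}$$
Indeed, for $0\ne v\in\Sigma$, the measure $\mu_t$ has a convolution factor whose support is a semigroup containing $v$. This factor is the Gaussian part, or the compound Poisson part formed by the jumps larger than $|v|/2$.

Call a measure *thick* on an open set $U$ if, on each compact subset of $U$, it dominates a positive multiple of Lebesgue measure. If $\beta$ is thick on $U$ and $\beta'$ is a probability measure, then $\beta*\beta'$ is thick on $U+\operatorname{supp}\beta'$. To check this near $u+z$, restrict $\beta'$ to a small ball around $z\in\operatorname{supp}\beta'$.

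**Lemma 10.** *Let $v_1,\dots,v_m\in\Sigma$ span $\mathbb R^d$, and let $\mathcal C$ be the interior of the convex cone they generate. Under (R1), some $\mu_s$ is thick on a translate $U$ of $\mathcal C$. Under (R3), some $\operatorname{supp}\mu_s$ contains such a translate.*

*Proof.* Under (R1), some $\mu_t$ dominates $h\,dx$, where $h\ge0$ is bounded and $0<\int h<\infty$. Since $h*h$ is continuous and nonzero, $\mu_{2t}$ is thick on a ball. Taking convolution powers, some $\mu_{t'}$ is thick on a ball $B(x_0,R)$ with $R>\sum|v_i|$.

By (8), $\operatorname{supp}\mu_1$ contains $z_0+\sum\mathbb N_0v_i$ for some $z_0$. Each point of $\mathcal C$ lies within distance $\sum|v_i|$ of $\sum\mathbb N_0v_i$. Hence $\mu_{t'+1}$ is thick on $x_0+z_0+\mathcal C$.

Under (R3), start from a ball in $\operatorname{supp}\mu_t$ and apply the same argument to supports. ∎

**Lemma 11.** *Let $(X,f)$ be regular and $f_t(X_t)$ integrable for all $t$. There is $s>0$ such that, for every $k\ge1$, equation (6) implies that $f_{ks}$ agrees $\mu_{ks}$-a.e. with a polynomial of degree less than $k$. Under (R2), any $s>0$ works.*

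*Proof.* Write $f=f_{ks}$.

*Cases (R1) and (R3).* Take $s$, $U$ and $\mathcal C$ from Lemma 10. Identity (6) holds almost everywhere for $(\mu+dx|_U)^{\otimes2k}$. Under (R1) this is because $dx|_U\ll\mu$. Under (R3) it is because (6) holds everywhere on $(\operatorname{supp}\mu)^{2k}$. Also, $f$ is locally integrable on the $k$-fold sum $U+\dots+U$, by thickness of $\mu_{ks}$ or by continuity.

Take $\varphi_1,\dots,\varphi_k,\psi\in C_c^\infty(U)$ with $\int\psi=1$. Integrate (6) against $\prod_j\partial_{i_j}\varphi_j(x_j)\psi(x'_j)\,dx_j\,dx_j'$. A term with $J\ne\emptyset$ does not depend on $x_j$ for $j\in J$, so it integrates to zero. What remains is
$$\int f\,\partial^\alpha(\varphi_1*\dots*\varphi_k)\,dx=0\qquad(|\alpha|=k).\tag{9}$$
Let $\varphi_2,\dots,\varphi_k$ be approximate identities at a fixed point $z\in U$. Then all distributional derivatives of $f$ of order $k$ vanish on the convex open set $U'=U+(k-1)z$. So $f=P$ Lebesgue-a.e. on $U'$, for a polynomial $P$ of degree less than $k$.

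It remains to extend this equality to $\mu_{ks}$-almost every point. The polynomial $P$ satisfies (6) identically. Hence, for $\mu^{\otimes k}$-a.e. $x$, the function $f-P$ satisfies (6) for Lebesgue-a.e. $x'\in U^k$. Fix such an $x$ and a vector $v\in\mathcal C$, and let every $x_j'$ range over $B(Rv,1)$. Both $U$ and $U'$ are translates of the open cone $\mathcal C$. So for large $R$, each $x_j'$ lies in $U$, and each argument in (6) with $J\ne\emptyset$ lies in $U'$. For almost every such $x'$, the function $f-P$ vanishes at all these arguments. The remaining term gives $(f-P)(x_1+\dots+x_k)=0$.

*Case (R2).* Here $X$ is compound Poisson. Every $\mu_t$ with $t>0$ is carried by the monoid $S$ generated by $\operatorname{supp}\nu$, and charges each of its points. The group $G=S-S$ is a lattice of rank $d$. Equation (6) gives
$$\prod_{j\le k}(\tau_{y_j}-I)f=0\ \text{ on }S,\qquad\text{for all }y_1,\dots,y_k\in S.$$

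Let $V$ be the span of the functions $\tau_yf|_S$, $y\in S$. The operators $\tau_y-I$ generate a commutative non-unital algebra $\mathcal N$ of operators on $V$, and $\mathcal N^k=0$. Hence $\log\tau_y\in\mathcal N$ is defined by a finite series and is additive in $y\in S$. It extends additively to $G$, and then to a linear map $\Lambda:\mathbb R^d\to\mathcal N$. For $y\in S$ we obtain $f(y)=(e^{\Lambda y}f)(0)$, which is a polynomial in $y$ of degree less than $k$. ∎

*Proof of Theorem 4.* Lemma 7 gives necessity, and shows that (i) and (ii) each imply (G) and (LLN). Now assume (G) and (LLN), and take $s$ from Lemma 11. By Lemmas 9 and 11, for every integer $k>2a$ we have $M_{ks}=P_k(X_{ks})$ with $\deg P_k<k$. Proposition 1(c) gives $M_t=Q_P(X_t,t)$. Taking $k=\lfloor2a\rfloor+1$ gives $\deg P\le2a$. ∎

*Proof of Theorem 2.* Statement 2 implies statement 1 by Proposition 1(b). If statement 1 holds, then Lemma 7 and Theorem 4 give $M_t=Q_P(X_t,t)$, with $P$ unique and $\deg P\le2a$. By Proposition 1(a), $e^{-L}P\in\mathcal P_p$, and so $P\in\mathcal P_p$. ∎

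*Proof of Theorem 5.* Let $H$ be the closed subgroup generated by $\Sigma$.

Suppose $H=\mathbb R^d$. Fix $s>0$, an integer $k>2a$ and $z\in\operatorname{supp}\mu_s$. Apply Lemmas 7 and 9 to each martingale $f_t(x+X_t)$. By continuity and (8), we may take $x_j=z$ and $x_j'=z+v_j$ in (6), for any $v_j\in\Sigma$. Since $x$ is arbitrary,
$$\prod_{j\le k}(\tau_{v_j}-I)f_{ks}=0\quad\text{on }\mathbb R^d.$$
With the other vectors fixed, the set of $v_j$ for which this holds is a closed subgroup. Treating one index at a time, the identity extends to all $v_1,\dots,v_k\in\mathbb R^d$. By Fréchet's theorem, a continuous function whose $k$-th differences all vanish is a polynomial. So $f_t$ is a polynomial for each $t>0$. Proposition 1(c) and Lemma 6 give $f_t=Q_P(\cdot,t)$ for $t>0$. Finally, $f_0(x)=Ef_1(x+X_1)=P(x)$.

Suppose $H\ne\mathbb R^d$. Choose $\theta\ne0$ with $\theta\cdot H\subset2\pi\mathbb Z$. Then $\theta\cdot X$ has no Gaussian part and its jumps lie in $2\pi\mathbb Z$. So $\theta\cdot X_t-ct\in2\pi\mathbb Z$ for some real $c$. The family $f_t(x)=\cos(\theta\cdot x-ct)$ gives constant martingales and is not polynomial. ∎

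## 5. The endpoint $p=1$

In this section $G$ is either $\mathbb R^d$ with Lebesgue measure or a lattice of rank $d$ with counting measure. We identify functions in $C_c(G)$ with measures. Powers of measures are convolution powers.

**Lemma 12 (Harnack inequality for heavy tails).** *Let $\mu$ be an infinitely divisible law on $G$ that dominates a positive multiple of Haar measure on each compact set. Suppose $\int e^{u\cdot x}\mu(dx)=\infty$ for all $u\ne0$. Let $h\in C_c(G)$ be real with $\int h=0$. Then for each $\varepsilon>0$ there is $j$ such that*
$$|h*\mu^{j}|\le\varepsilon\,\mu^{j+1}\quad\text{as measures on }G.$$

The proof uses the classical argument that extreme positive functionals are multiplicative, as in Kadison [7] and in the Choquet–Deny method [3].

*Proof.* **Step 1: an ordered algebra.** The characteristic function $\hat\mu$ has no zeros. For a real signed measure $\beta$ with $|\beta|\le C\mu^m$ for some $C$, put $[\beta]_m=\hat\beta/\hat\mu^m$. Then
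$$[\beta]_m=[\beta*\mu]_{m+1},\qquad[\beta]_m[\beta']_{m'}=[\beta*\beta']_{m+m'}.$$
So these functions form a commutative real algebra $\mathcal R$ with unit $1=[\mu]_1$.

Let $\mathcal R_+$ consist of the elements that have a representation with $\beta\ge0$. This cone is closed under sums and products. For every $r\in\mathcal R$ there is a constant $C$ with $C\pm r\in\mathcal R_+$. Moreover, $[\beta]_m\in\mathcal R_+$ if and only if $\beta*\mu^j\ge0$ for all large $j$. It therefore suffices to prove
$$\varepsilon\pm[h]_1\in\mathcal R_+\quad\text{for every }\varepsilon>0.\tag{10}$$

**Step 2: reduction to multiplicative states.** A *state* is a linear functional $\chi$ on $\mathcal R$ that is nonnegative on $\mathcal R_+$ and has $\chi(1)=1$. Evaluation at the origin is one. The states form a convex set, compact for pointwise convergence.

The functional $\omega(r)=\inf\{c\in\mathbb R:c-r\in\mathcal R_+\}$ is finite and sublinear. The states are exactly the linear functionals dominated by $\omega$. By the Hahn–Banach and Krein–Milman theorems, $\omega(r)$ is the maximum of $\chi(r)$ over extreme states.

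An extreme state $\chi$ is multiplicative. Indeed, suppose $r-\frac13$ and $\frac23-r$ lie in $\mathcal R_+$. Then $\chi$ is a proper convex combination of the states $\chi(r\,\cdot)/\chi(r)$ and $\chi((1-r)\,\cdot)/\chi(1-r)$. Hence $\chi(r\,\cdot)=\chi(r)\chi$. Such elements $r$ span $\mathcal R$.

So (10) follows if $\chi([h]_1)=0$ for every multiplicative state $\chi$.

**Step 3: multiplicative states.** Fix such a $\chi$ and put $\ell(\beta)=\chi([\beta]_1)$. On the domain of $\ell$,
$$\beta_1*\beta_2=\beta_3*\beta_4\quad\Longrightarrow\quad\ell(\beta_1)\ell(\beta_2)=\ell(\beta_3)\ell(\beta_4).\tag{11}$$
By the lower bound on $\mu$, this domain contains $C_c(G)$. On $C_c(G)$ the functional $\ell$ is positive, so it is integration against a Radon measure. If that measure is zero, then $\ell(h)=0$ and we are done.

Otherwise choose $0\le\psi\in C_c(G)$ with $\ell(\psi)=1$, and put $w(y)=\ell(\delta_y*\psi)$. This function is continuous and nonnegative, with $w(0)=1$. By (11), $w(y+z)=w(y)w(z)$. So $w(y)=e^{u\cdot y}$ for some $u\in\mathbb R^d$.

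Let $\beta$ be compactly supported with $|\beta|\le C\mu$. Fubini's theorem gives $\ell(\beta*\psi)=\int w\,d\beta$. Applying (11) to $\beta*(\psi*\psi)=(\beta*\psi)*\psi$ yields
$$c_0\,\ell(\beta)=\int e^{u\cdot y}\,\beta(dy),\qquad c_0:=\ell(\psi*\psi)=\int w\psi>0.\tag{12}$$
Take $\beta=\mu|_K$ with $K$ compact. Then $\ell(\beta)\le\ell(\mu)=1$, so $\int_Ke^{u\cdot y}\mu(dy)\le c_0$ for every $K$. The hypothesis forces $u=0$. Now (12) with $\beta=h$ gives $\ell(h)=0$. ∎

*Proof of Theorem 3.* Suppose $Ee^{u\cdot X_1}<\infty$ for some $u\ne0$. Then $e^{u\cdot X_t}/Ee^{u\cdot X_t}$ is a nonconstant space–time martingale satisfying (G) with $a=0$. If it were polynomial, Theorem 4 would make it constant. So statement 1 implies statement 2.

Now assume statement 2, and let $M$ satisfy (G).

**Choice of the step.** For each unit vector $u$ there is $v\in\operatorname{supp}\nu$ with $u\cdot v>0$. Otherwise $\int_{|y|>1}e^{u\cdot y}\nu(dy)<\infty$, and hence $Ee^{u\cdot X_1}<\infty$ by [11, Theorem 25.17]. By compactness of the sphere, finitely many vectors $v_1,\dots,v_m$ suffice. The closed convex cone they generate lies in no half-space, so it is $\mathbb R^d$.

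In the absolutely continuous case, Lemma 10 gives $s$ such that $\mu_s$ is thick on $G=\mathbb R^d$. Increasing $s$, we may also assume that $\mu_s$ is absolutely continuous.

In case (R2), take $s=1$, and let $S$ and $G$ be as in the proof of Lemma 11. For $y\in S$, Carathéodory's theorem writes $-y$ as a nonnegative combination of linearly independent $v_i$. The coefficients are rational, because all these vectors lie in $G$. So $-ny\in S$ for some $n\ge1$, and $-y=(n-1)y-ny\in S$. Thus $S=G$, and $\mu_1$ charges every point of $G$.

In both cases Lemma 12 applies to $\mu=\mu_s$.

**Exponential type zero.** Let $h\in C_c(G)$ be real with $\int h=0$, and let $g$ be a bounded density of $h$ with respect to $\mu$. Given $\varepsilon>0$, take $j$ from Lemma 12. Convolving that inequality $k$ times gives
$$|h^{k}*\mu^{jk}|\le\varepsilon^k\mu^{(j+1)k}.$$
By (3) with $N=(j+1)k$,
$$|m_k(g)|=\Big|\int f_{Ns}\,d(h^{k}*\mu^{jk})\Big|\le\varepsilon^kE|W_N|\le C\varepsilon^k\big(1+(j+1)k\big)^a.$$
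Hence $|F_g(z)|\le C_\varepsilon e^{2\varepsilon|z|}$ for every $\varepsilon>0$. That is, $F_g$ has exponential type zero.

By the Phragmén–Lindelöf theorem, an entire function of exponential type zero that is bounded on a line is constant [2]. Put $n=\lfloor2a\rfloor+1$. Subtract from $F_g$ its Taylor polynomial of degree $n-1$, and divide by $z^n$. The quotient has exponential type zero, and by (5) it tends to zero along the imaginary axis. It therefore vanishes. Thus $m_k(g)=0$ for all $k>2a$.

**Conclusion.** By polarization, for $k>2a$,
$$\int f_{ks}\,d(h_1*\dots*h_k)=0\quad\text{whenever }h_i\in C_c(G)\text{ and }\int h_i=0.$$
On a lattice, take $h_i=\delta_{x_i}-\delta_{x_i'}$. This gives (6), so Lemma 11 applies.

On $\mathbb R^d$, take each $h_i$ to be a first partial derivative of a test function. This gives (9) with $U=\mathbb R^d$. As shown after (9), $f_{ks}$ then agrees Lebesgue-a.e., hence $\mu_{ks}$-a.e., with a polynomial of degree less than $k$.

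In both cases Proposition 1(c) gives $M_t=Q_P(X_t,t)$ with $\deg P\le2a$. ∎

## 6. Sharpness

**The degree bound is attained.** For Brownian motion, $Q_{x^n}$ is the Hermite polynomial. By scaling, $\|Q_{x^n}(X_t,t)\|_p=c_{n,p}t^{n/2}$.

**The condition $p>1$ in Theorem 2 is needed.** Theorem 3 says exactly when it can be dropped, for processes with a density and for lattice processes. For instance, the $L^1$ statement fails for Brownian motion. It holds after adding an independent compound Poisson process with symmetrized lognormal jumps, although both processes have all moments.

**Regularity cannot be omitted, even for continuous $f$.** Let $X=N+\sqrt2N'$, where $N,N'$ are independent unit-rate Poisson processes. The set $\mathbb N_0+\sqrt2\,\mathbb N_0$ is closed and discrete, and $X_t$ determines $N_t$. So the martingale $N_t-t$, whose $L^2$ norm is $\sqrt t$, equals $f_t(X_t)$ for continuous functions $f_t$. A polynomial representing $f_t$ would equal $-t$ on $\sqrt2\,\mathbb N_0$ and would therefore be constant in $x$. So this martingale is not polynomial.

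**Absolute continuity in Theorem 3 cannot be weakened to (R1).** Let $X$ be compound Poisson with rate one and Cauchy jumps. It satisfies (R1) and has no exponential moments. The martingale $e^t1_{\{X_t=0\}}$ has $L^1$ norm one and is not constant. By Theorem 4 it is not polynomial.
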